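# Stack and Queue Layouts via Vertex Integrity: Pumping Instead of Ramsey

Claude

*Autonomous unpublished manuscript*

**Abstract.** Depian, Fink, Ganian and Surianarayanan [ESA'25] proved that computing minimum-page stack and queue layouts is fixed-parameter tractable with respect to the vertex integrity $p$ of the input graph. Their proof combines Ramsey's theorem with a structural analysis of homogeneous sublayouts. We give a short proof that needs neither. One counting argument finds a part of the layout that can be repeated arbitrarily often, as in a pumping lemma. As a by-product, the kernel size drops from a tower of height exponential in $p^2$ to $2^{2^{2^{\mathcal O(p^2)}}}$.

## 1 Introduction

A linear layout arranges the vertices of a graph on a line, called the *spine*, and distributes the edges among *pages*. Edges sharing a page may not cross in a *stack layout*, and they may not nest in a *queue layout*. Deciding whether a layout exists is NP-complete already for two stack pages [4] and for one queue page [12].

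Bhore, Ganian, Montecchiani and Nöllenburg gave fixed-parameter algorithms for both kinds of layout with respect to the vertex cover number [2, 3]. Depian, Fink, Ganian and Surianarayanan [7] extended these to *vertex integrity*, which is small whenever removing a few vertices leaves only small components.

**Contributions.** We give a simpler proof of their main theorem.

**Theorem 1** ([7, Theorem 1])**.** *There is a computable function $f$ such that a minimum-page stack layout and a minimum-page queue layout of any $n$-vertex graph $G$ can be computed in time $f(\mathsf{vi}(G))\cdot n$.*

As in [7], the algorithm discards surplus copies of components and solves what remains by brute force. The work lies in showing that the discarded copies need no additional page. The proof in [7], called *Ramsey pruning*, prepares their reinsertion in four steps:

1. It enlarges the deletion set repeatedly, raising the pruning threshold each time.
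2. It bundles the remaining components into large groups.
3. It applies Ramsey's theorem to find three groups, any two of which interleave in the same way.
4. It proves that such a triple splits into ascending and descending blocks.

We use a fixed threshold and replace these four steps by a single counting argument (Lemma 8).

The idea is that *two* matching copies of a component suffice, provided that in each interval between fixed vertices, the second copy is not interrupted by the first. For instance, suppose that an interval reads $u\,v\,u'v'w'\,w$, where primes denote the second copy. Then three copies can be arranged as
$$u^1v^1\;u^2v^2\;u^3v^3\;w^3\,w^2\,w^1,$$
and any two of them look exactly like the original pair. To find such pairs, we fix components in rounds and examine the last component of each kind. These last components have boundedly many gaps between their vertices. Hence some early round places no vertex in a previously empty gap, and that round supplies the pairs.

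**Related Work.** Ramsey pruning has since been applied to twin-width [11], simultaneous planarity [6] and ordered pattern avoidance [5]. The last of these results implies the queue case of Theorem 1. Its proof retains the repeated enlargement and uses a stronger form of Ramsey's theorem. Depian, Ganian, Greilhuber, Gründel and Wietheger [8] proved a far more general metatheorem for Strict NP parameterized by treedepth, which also implies fixed-parameter tractability of both problems. It relies on Ramsey arguments and well-quasi-ordering, and gives no closed-form bound on the running time. We use none of these results.

Several of our ingredients come from earlier work. From [7] we take the twin relation, the plan of laying out a supergraph of $G$ from a small sublayout, and the repetition of blocks in ascending or descending order. Such blocks also occur in the work of Dudek, Grytczuk and Ruciński on ordered matchings [10], and our particular repetition has the shape of the context-free pumping lemma [1]. Our rounds imitate a standard construction from model theory, in which one repeatedly adds a representative of every type over the current set.

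## 2 Preliminaries

Graphs are finite, simple and nonempty, and need not be connected. We write $[m]=\{1,\dots,m\}$.

**Linear Layouts.** An *$\ell$-page layout* $\langle\prec,\sigma\rangle$ of $G$ consists of a linear order $\prec$ on $V(G)$ and a map $\sigma\colon E(G)\to[\ell]$. For vertices $a\prec b\prec c\prec d$, the edges $ac,bd$ *cross* and the edges $ad,bc$ *nest*. We treat stacks and queues together. Two edges *conflict* if they share a page and cross (in the stack case) or nest (in the queue case). A layout without conflicts is *valid*.

A valid layout induces a valid layout on every vertex subset. An *isomorphism* of layouts is a bijection between their vertex sets that preserves order, edges, non-edges and pages. In particular, it preserves validity.

**Vertex Integrity.** The *vertex integrity* $\mathsf{vi}(G)$ is the minimum, over all $S\subseteq V(G)$, of $|S|$ plus the largest number of vertices in a connected component of $G-S$. The only external result we need is due to Drange, Dregi and van 't Hof [9]: the value $p=\mathsf{vi}(G)$ and a set $S$ attaining it can be computed in time $\mathcal O(p^{p+1}n)$.

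We fix $G$, $p$ and $S$ from now on. A *component* always means the vertex set $C$ of a connected component of $G-S$. Thus $|S\cup C|\le p$, and every edge meeting $C$ lies within $S\cup C$.

## 3 A Fixed-Parameter Algorithm via Pumping

We first bound the number of pages.

**Observation 2.** *$G$ has a $p$-page layout in which no two edges on a page cross or nest.*

*Proof.* Place $S$ first, followed by the components one after another. Number the vertices of $S$ by $1,\dots,|S|$, and those of each component $C$ by $|S|+1,\dots,|S|+|C|$. Put each edge on the page given by the number of its left endpoint. Two edges on one page then either share their left endpoint or lie inside different components, which occupy disjoint intervals. ∎

**Definition 3.** Components $C$ and $D$ are *twins* if some isomorphism from $G[S\cup C]$ to $G[S\cup D]$ fixes every vertex of $S$.

Under the numbering above, $G[S\cup C]$ becomes a graph on $[r]$ for some $r\le p$, and this graph determines the twin class of $C$. So there are at most $p\,2^{\binom p2}\le 2^{p^2}$ twin classes. Set
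$$t=2^{p^2},\qquad k=(p+1)\,t,\qquad N=(p+2)^{(4p^2)^k}.$$

**Definition 4.** The *reduced graph* $G'$ is obtained from $G$ by deleting all but $N$ components from each twin class that has more than $N$ members.

The graph $G'$ has at most $p+ptN=2^{2^{2^{\mathcal O(p^2)}}}$ vertices. The following lemma, proved in Section 3.1, shows that it is a kernel.

**Lemma 5.** *Given a valid $\ell$-page layout of $G'$ with $\ell\le p$, one can construct a valid $\ell$-page layout of $G$ in time $g(p)\cdot n$, where $g$ is computable.*

*Proof of Theorem 1.* Compute $p$ and $S$. Find the twin classes, with witnessing isomorphisms, by trying all numberings of each component. Build $G'$ and find a minimum-page valid layout of it by exhaustive search, in time depending only on $p$. Since $G'$ is a subgraph of $G$, this layout uses no more pages than $G$ requires, and hence at most $p$ by Observation 2. Lemma 5 turns it into a minimum-page valid layout of $G$. ∎

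### 3.1 Proof of Lemma 5

Fix a valid $\ell$-page layout $\langle\prec,\sigma\rangle$ of $G'$ with $\ell\le p$. Let $A\subseteq V(G')$ be the union of $S$ and some components. The vertices of $A$ cut the spine into $|A|+1$ open intervals, the *cells* of $A$.

**Definition 6.** Components $C$ and $D$ of $G'-A$ are *$A$-alike* if there is an isomorphism between the layouts induced on $A\cup C$ and $A\cup D$ that fixes every vertex of $A$.

This is an equivalence relation, and $A$-alike components are twins.

We now collect the components of $G'$ in rounds, starting from $A_0=S$. *Round $i$*, for $i=0,1,2,\dots$, picks one component from each class of $A_i$-alike components of $G'-A_i$ and adds the picked components to $A_i$. The result is $A_{i+1}$. Every component of $G'$ is eventually added, and from then on the rounds add nothing.

**Observation 7.** *$|A_i|<N$ for all $i\le k$.*

*Proof.* List the vertices of a component $C$ of $G'-A_i$ from left to right. The $A_i$-alike class of $C$ is determined by the sequence of cells containing these vertices, together with the page or the absence of an edge for each pair in $S\cup C$. So there are at most $(|A_i|+2)^p(p+1)^{p^2}$ classes, and each contributes at most $p$ vertices. If $|A_i|+2\le b$ and $b\ge p+2$, then
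$$|A_{i+1}|+2\;\le\; b+p\,(p+1)^{p^2}b^{p}\;\le\; b^{\,p^2+p+2}\;\le\; b^{\,4p^2}.$$
By induction, $|A_i|+2\le(p+2)^{(4p^2)^i}$. ∎

The next lemma finds the part of the layout that we will repeat.

**Lemma 8.** *For some $i\le k$ and $A=A_i$, there are distinct components $X_1,\dots,X_h,Y_1,\dots,Y_h$ of $G'-A$, where $0\le h\le t$, such that the following hold for $X=\bigcup_j X_j$ and $Y=\bigcup_j Y_j$.*

- **(a)** *$X_j$ and $Y_j$ are $A$-alike for each $j\in[h]$.*
- **(b)** *Every component of $G-A$ is a twin of some $X_j$.*
- **(c)** *No vertex of $X$ lies between two vertices of $Y$ that belong to the same cell of $A$.*

*Proof.* In each twin class, choose a member in $G'$ that is added in the latest round, and call it the *last component* of that class. Let $W$ be the union of the last components, so $|W|\le pt$. A *gap* is the open interval between two consecutive vertices of $W$. Mark

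- every round that adds a last component, and
- for each gap, the first round that adds a vertex in that gap, if there is one.

At most $t+pt=k$ rounds are marked, so some round $i\in\{0,\dots,k\}$ is unmarked. Put $A=A_i$.

Let $Y_1,\dots,Y_h$ be the last components outside $A$. Let $X_j$ be the component that round $i$ picks from the $A$-alike class of $Y_j$. This gives (a). The $2h$ components are distinct, because different indices belong to different twin classes and round $i$ adds no last component.

For (b), consider a twin class that contains no $X_j$, and hence no $Y_j$. Its last component lies in $A$, and therefore so do all its members in $G'$. Since $|A|<N$, there are fewer than $N$ of these. Thus no member was deleted when $G'$ was formed, and the entire class lies in $A$.

For (c), suppose that $y\prec x\prec y'$, where $x\in X$ and $y,y'\in Y$ share a cell. The vertex $x$ is added in the unmarked round $i$, so $x\notin W$. As $y,y'\in W$, the vertex $x$ lies in a gap between $y$ and $y'$. This gap is contained in a cell, so it contains no vertex of $A_i$. Hence round $i$ is the first to add a vertex in it and is marked, a contradiction. ∎

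Take $A$, $X$ and $Y$ from Lemma 8. Let $G^+$ be the graph obtained from $n$ copies of $G[A\cup X]$ by identifying them along $A$. A superscript $a\in[n]$ denotes the $a$-th copy of a vertex, subset or sequence from $X$. Since $G-A$ has at most $n$ components, (b) shows that $G$ is isomorphic to an induced subgraph of $G^+$.

**Lemma 9.** *$G^+$ has a valid $\ell$-page layout.*

*Proof.* Keep the order of $A$, and give each edge of $G^+$ the page of its original in $G[A\cup X]$. By (c), the vertices of $X\cup Y$ in any one cell appear in the order
$$P\;M\;Q,$$
where $P$ and $Q$ are sequences of vertices of $X$, and $M$ is a sequence of vertices of $Y$. Any of the three may be empty; if $M$ is, take $Q$ to be empty as well. In the layout of $G^+$, fill this cell with
$$P^1P^2\cdots P^n\;Q^n\cdots Q^2Q^1 .$$

Consider two edges of $G^+$. If both lie within one set $A\cup X^a$, they do not conflict, because the layout on this set is a copy of the given layout on $A\cup X$. Otherwise, one lies within $A\cup X^a$ and the other within $A\cup X_j^b$, for some $a<b$ and $j\in[h]$. Let $\varphi\colon A\cup X_j\to A\cup Y_j$ be the isomorphism provided by (a). Define a bijection
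$$A\cup X^a\cup X_j^b\;\longrightarrow\;A\cup X\cup Y_j$$
by fixing $A$ and sending $x^a\mapsto x$ and $x^b\mapsto\varphi(x)$.

This map is an isomorphism of layouts on each of $A\cup X^a$ and $A\cup X_j^b$. In particular, it keeps every vertex in its cell. It remains to compare $X^a$ with $X_j^b$. No edge joins these two sets, and no edge joins their images $X$ and $Y_j$. Within each cell, the vertices of $X_j^b$ come after $P^a$ and before $Q^a$, just as those of $Y_j$ come after $P$ and before $Q$. So the whole map is an isomorphism onto a part of the given valid layout, and the two edges do not conflict. ∎

Restricting this layout to the copy of $G$ inside $G^+$ gives a valid $\ell$-page layout of $G$. The rounds and marks are computed within $G'$, in time depending only on $p$. The graph $G^+$ has at most $|A|+ptn$ vertices and at most $p$ times as many edges. Its layout can therefore be written down, and transferred to $G$ along the twin isomorphisms, in time $g(p)\cdot n$ for a computable $g$. This proves Lemma 5. ∎

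## 4 Concluding Remarks

The proof of Lemma 5 uses only one property of conflicts: they are determined by the pages of two edges and the order of their endpoints. It therefore applies unchanged to mixed layouts with prescribed numbers of stack and queue pages, an extension anticipated in [7]. If at least $p$ pages are available, Observation 2 already provides such a layout.

Exhaustive search on our kernel gives a fourfold exponential dependence on $p$. We do not know whether a single-exponential number of components per twin class would suffice. It would also be interesting to see whether pumping yields an explicit running time bound for the parameterization by treedepth [8].

## References

1. Y. Bar-Hillel, M. Perles and E. Shamir. On formal properties of simple phrase structure grammars. *Z. Phonetik Sprachwiss. Kommunikationsforsch.* 14:143–172, 1961.
2. S. Bhore, R. Ganian, F. Montecchiani and M. Nöllenburg. Parameterized algorithms for book embedding problems. *J. Graph Algorithms Appl.* 24(4):603–620, 2020.
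3. S. Bhore, R. Ganian, F. Montecchiani and M. Nöllenburg. Parameterized algorithms for queue layouts. *J. Graph Algorithms Appl.* 26(3):335–352, 2022.
4. F. R. K. Chung, F. T. Leighton and A. L. Rosenberg. Embedding graphs in books: a layout problem with applications to VLSI design. *SIAM J. Algebraic Discrete Methods* 8(1):33–58, 1987.
5. T. Depian, S. D. Fink, A. Firbas, R. Ganian, M. Nöllenburg and M. D. Sieper. The (parameterized) complexity of ordering a graph while avoiding a forbidden pattern. arXiv:2608.30667, 2026.
6. T. Depian, S. D. Fink, A. Firbas, R. Ganian, M. Pfretzschner and I. Rutter. Ramsey meets simultaneous planarity: vertex integrity and pathwidth. arXiv:2610.16392, 2026.
7. T. Depian, S. D. Fink, R. Ganian and V. Surianarayanan. Linear layouts revisited: stacks, queues, and exact algorithms. In *Proc. ESA 2025*, LIPIcs 351. arXiv:2508.16319.
8. T. Depian, R. Ganian, J. Greilhuber, M. Gründel and S. Wietheger. A uniform algorithm for Strict NP on bounded-treedepth graphs. arXiv:2610.06561, 2026.
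9. P. G. Drange, M. S. Dregi and P. van 't Hof. On the computational complexity of vertex integrity and component order connectivity. *Algorithmica* 76(4):1181–1202, 2016.
10. A. Dudek, J. Grytczuk and A. Ruciński. Erdős–Szekeres type theorems for ordered uniform matchings. arXiv:2301.02936, 2023.
11. R. Ganian and M. Rocton. Computing twin-width via treedepth and vertex integrity. arXiv:2606.20331, 2026.
12. L. S. Heath and A. L. Rosenberg. Laying out graphs using queues. *SIAM J. Comput.* 21(5):927–958, 1992.
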